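\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ff}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tow}{tow}

\begin{document}

\title{A superpolynomial lower bound on the field size of convolutional codes with a maximum distance profile and a construction for every profile length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convolutional code has a maximum distance profile (MDP) if its column distances meet the Singleton-type bound up to the largest possible time $L$. For fixed rate and fixed $L$, the published lower bounds on the field size of such codes are polynomial in the length $n$, and for $L=1,2$ they are only linear. We prove that every $(n,k)$ MDP code with $L\ge1$ requires a field of size $\kappa^{\Omega(\sqrt{\log^*\kappa})}$, where $\kappa=\min\{k,n-k\}$. Hence at a fixed rate there are no MDP codes over fields of polynomial size, in any characteristic and even for $L=1$. This answers a question of Chen.

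We also construct explicit MDP codes of degree $\delta$ over fields of size $n^{O_L(\delta)}$ for every $L\ge1$. An exponent linear in $\delta$ had been achieved explicitly only for $L=1$.
\end{abstract}

\section{Introduction}

A convolutional encoder turns a stream of information blocks into a stream of code blocks, each of which may depend on earlier input. Codes with a maximum distance profile (MDP) correct as many erasures as possible within each short window, which is valuable when decoding delay matters. Their drawback is the size of the underlying field. We first recall the notions needed to discuss it.

Let $\ff$ be a finite field and let $n>k>0$. An $(n,k)$ \emph{convolutional code} $\cC$ is a submodule of $\ff[D]^n$ of rank $k$. The rows of a \emph{generator matrix} $G(D)=\sum_iG_iD^i$ form a basis of $\cC$, and we assume that $G_0$ has full rank. The matrix is \emph{basic} if it has a polynomial right inverse. The largest degree of its $k\times k$ minors is the \emph{degree} $\delta$, and we then speak of an $(n,k,\delta)$ code.

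The $j$th \emph{column distance} $d_j^c$ is the least Hamming weight of $(c_0,\dots,c_j)$ over all codewords $\sum_ic_iD^i$ with $c_0\ne0$. By \cite{GRS} and \cite{RS}, respectively,
\begin{align}
d_j^c&\le(n-k)(j+1)+1,\label{eq:col}\\
d_j^c&\le(n-k)(\lfloor\delta/k\rfloor+1)+\delta+1.\label{eq:free}
\end{align}

\begin{definition}[\cite{HRS,GRS}]
Put $L=\lfloor\frac\delta k\rfloor+\lfloor\frac\delta{n-k}\rfloor$ and $M=\lfloor\frac\delta k\rfloor+\lceil\frac\delta{n-k}\rceil$. An $(n,k,\delta)$ code is \emph{MDP} if \eqref{eq:col} is an equality for $j=L$, and \emph{strongly-MDS} if \eqref{eq:free} is an equality for $j=M$. We call $L$ the \emph{profile length}.
\end{definition}

Reducing $\cC$ modulo $D^r$ gives a block code of dimension $kr$ whose coordinates form $r$ blocks of size $n$. A set of coordinates is a tuple $(A_0,\dots,A_{r-1})$ of subsets of $[n]=\{1,\dots,n\}$. Call it \emph{admissible} if it has $kr$ elements and $\sum_{j\ge i}|A_j|\ge k(r-i)$ for every $i$.

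\begin{theorem}[\cite{GRS}]\label{thm:crit}
We have $d_{r-1}^c=(n-k)r+1$ if and only if every admissible set is an information set of $\cC$ modulo $D^r$. In that case \eqref{eq:col} is an equality for all $j<r$.
\end{theorem}

Throughout, $\kappa=\min\{k,n-k\}$. We write $\tow(x)$ for a tower of twos of height $\lceil x\rceil$, and $\log^*x$ for the number of times $\log_2$ must be applied to $x$ to reach a value at most $1$. Constants in asymptotic notation are absolute unless a subscript says otherwise.

\subsection{Related work}

Explicit MDP codes of arbitrary profile length were given in \cite{GRS,ANP,ANNR}, and codes that are also strongly-MDS in \cite{NS}. For $L=1$, much smaller fields were obtained from skew and linearized polynomials \cite{Chen22,Luo,Chen}, and sparse generator matrices from matrix completion \cite{Dang}. Table~\ref{tab} compares the field sizes. For fixed $L$, counting the minors that must be nonzero shows that fields of size $2^{O(n)}$ suffice, without giving an explicit code \cite{HST,Lieb}.

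The closest work to ours is that of Chen \cite{Chen}. It gives the lower bound $\Omega_L(n^{L-1})$ by adapting a second moment argument of Gopi, Guruswami and Yekhanin \cite{GGY}. For $L\le2$ this does not improve on the linear bound that holds because $G_0$ generates an MDS code. Chen asked whether MDP codes with general parameters can be constructed over fields of size polynomial in $n$, or even linear in $n$ when $L=1,2$. See \cite{ZC} for a recent account of the problem.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c|c|c|}
\hline
Field size & Profile length & Reference\\
\hline\hline
$2^{O(n^2)}$ & $L\ge1$ & \cite{GRS}\\ \hline
$2^{2^{O(n)}}$ & $L\ge1$ & \cite{ANP}\\ \hline
$2^{O(n^2\log n)}$ & $L\ge1$ & \cite{ANNR}\\ \hline
$O(n^{2\delta})$, \ $O((3n/2)^\delta)$, \ $O(n^\delta)$ & $L=1$ & \cite{Chen22}, \cite{Luo}, \cite{Chen}\\ \hline
$n^{O(\delta)}=2^{O(n\log n)}$ & $L\ge1$ & This paper\\ \hline
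\end{tabular}
\caption{Explicit MDP codes. The rate and $L$ are fixed, and the hidden constants depend on them.}
\label{tab}
\end{table}

\subsection{Our results}

We answer Chen's question in the negative for every $L\ge1$. Theorem~\ref{thm:main} shows that an MDP code over $\ff_q$ with $L\ge1$ satisfies
\[
q\ge\kappa^{\Omega(\sqrt{\log^*\kappa})}.
\]
The exponent grows very slowly, but it is unbounded. So polynomial field size is impossible whenever $\kappa\ge n^{\Omega(1)}$, and in particular at every fixed rate. The proof looks at only two consecutive blocks and does not use the bound in \cite{Chen}. It also applies to maximally recoverable codes with two local groups (Remark~\ref{rem:mr}).

Our second result, Theorem~\ref{thm:con}, gives explicit codes that are both MDP and strongly-MDS for all parameters. They are defined over an extension of degree $O(\kappa(L+1)^6)$ of a field of size $O(n+L)$. Since $L\ge1$ implies $\kappa\le\delta$, the field size is then $n^{O_L(\delta)}$. This improves on the earlier general constructions when $\kappa$ is large compared with $L$.

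\section{The bound}

Call a matrix \emph{$d$-superregular} if it has rank $d$ and all its square submatrices of order at most $d$ are nonsingular. We begin by finding such a matrix inside an MDP code.

\begin{proposition}\label{prop:red}
If there is an MDP code over $\ff_q$ with $L\ge1$, then for every $1\le d\le\kappa$ there is a $d$-superregular $\kappa\times\kappa$ matrix over $\ff_q$.
\end{proposition}

\begin{proof}
Work modulo $D^2$, and fix $F_0,F_1\subset[n]$ of sizes $k-d$ and $k+d$. By Theorem~\ref{thm:crit}, for each $b\in F_1$ there is a codeword $c^{(b)}$ whose block $0$ vanishes on $F_0$ and whose block $1$ restricts to the $b$th unit vector on $F_1$. Let $P_{ab}$ be the $a$th entry of $c^{(b)}_0$, for $a\notin F_0$ and $b\in F_1$. The blocks $c_0^{(b)}$ are words of an $[n,k]$ MDS code that vanish on $F_0$, so $P$ has rank at most $d$.

Suppose that the submatrix with rows $A$ and columns $B$ is singular, where $|A|=|B|\le d$. Then a nonzero combination of the $c^{(b)}$, $b\in B$, vanishes on the admissible set $(F_0\cup A,F_1\setminus B)$, which is impossible. So any $\kappa\times\kappa$ submatrix of $P$ will do.
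\end{proof}

The plan is as follows. A $d$-superregular matrix gives two families of subspaces of $\ff_q^d$, of codimension $t$ and of dimension $t$, such that each member of the first is complementary to each member of the second. If the field is small, this forces the first family to cover the space unevenly. We describe the unevenness by a set $Q$ of small doubling, and we measure the share of a typical subspace of the second family that lies in $Q-Q$. Complementarity at one value of $t$ produces a new set whose share, at a much larger value of $t$, is greater by a fixed amount. As the share cannot exceed one, repeating this step gives a contradiction.

In this section, $\log$ and entropy are taken to base $q$, and $iQ$ is the $i$-fold sumset of $Q$. We use three standard facts. The first two can be found in \cite{TV}.

\emph{Balog--Szemer\'edi--Gowers theorem.} There is an absolute constant $c$ with the following property. If a finite nonempty subset $S$ of an abelian group has at least $|S|^3/K$ solutions of $u_1-u_2=u_3-u_4$, then some $Q\subset S$ satisfies $|Q|\ge(2K)^{-c}|S|$ and $|Q-Q|\le(2K)^c|Q|$.

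\emph{Pl\"unnecke--Ruzsa inequality.} If $|Q-Q|\le K|Q|$, then $|iQ-jQ|\le K^{i+j}|Q|$ for all $i,j\ge0$.

\emph{Gibbs inequality.} For a random element $Y$ of a finite set $\mathcal Y$ and a positive function $f$,
\begin{equation}\label{eq:gibbs}
\E\log f(Y)\le\log\Big(\frac1{|\mathcal Y|}\sum_{y\in\mathcal Y}f(y)\Big)+\log|\mathcal Y|-H(Y).
\end{equation}

Until Theorem~\ref{thm:matrix}, fix $0<\alpha\le1$ and a $d$-superregular $N\times N$ matrix over $\ff_q$ with
\[
N\ge2d^2q^\alpha .
\]
Write its entries as $\langle x_a,z_b\rangle$ with $x_a,z_b\in\ff_q^d$. Any $d$ of the $x_a$ are independent, and so are any $d$ of the $z_b$. When indices are drawn from $[N]$ uniformly without replacement and at most $d$ have been drawn, the next one falls in a given set of size at most $d$ with probability at most
\begin{equation}\label{eq:draw}
d/(N-d)\le q^{-\alpha}/d.
\end{equation}

For an integer $1\le t<d$, let $\cS_t$ be the set of sequences of $d-t$ distinct indices. For $A,B\in\cS_t$ put
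\[
X_A=\operatorname{span}\{x_a:a\in A\},\qquad W_B=\{v:\langle v,z_b\rangle=0\text{ for all }b\in B\}.
\]
Then $\dim W_B=t$, and superregularity gives $\ff_q^d=X_A\oplus W_B$. With $A$ uniform in $\cS_t$, define
\[
h_t(v)=q^t\Pr[v\in X_A]-1,\qquad \Omega_t=\{v:h_t(v)\le-q^{-t}/2\}.
\]
Each coset of $W_B$ meets each $X_A$ exactly once. Therefore
\begin{equation}\label{eq:zero}
h_t\ge-1,\qquad\sum_{v\in W_B}h_t(u+v)=0\quad\text{for all }u\in\ff_q^d,\ B\in\cS_t .
\end{equation}

Let $\xi$ be a nontrivial additive character of $\ff_q$, and let $\omega_t(y)=\Pr[y\perp X_A]$. Expanding the indicator of $X_A$ in characters gives
\begin{equation}\label{eq:fourier}
h_t(v)=\sum_{y\ne0}\omega_t(y)\,\xi(\langle v,y\rangle),\qquad\sum_{y\ne0}\omega_t(y)=q^t-1 .
\end{equation}
For a nonempty set $Q$, put
\[
\mu_t(Q)=\E_{u,u'\in Q}\,h_t(u-u')=\sum_{y\ne0}\omega_t(y)\,\big|\E_{u\in Q}\,\xi(\langle u,y\rangle)\big|^2 .
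\]
A nonzero $y$ is orthogonal to fewer than $d$ of the $x_a$, so $\omega_t(y)\le q^{-\alpha}\omega_{t+1}(y)$ by \eqref{eq:draw}. Hence
\begin{equation}\label{eq:grow}
\mu_t(Q)\ge q^{\alpha(t-s)}\mu_s(Q)\qquad\text{for }s\le t .
\end{equation}

\begin{definition}
For an integer $1\le s<d$, a nonempty set $Q\subset\ff_q^d$ is \emph{$s$-good} if $|Q-Q|\le q^s|Q|$ and $\mu_s(Q)\ge q^{-s}$. With $B$ uniform in $\cS_t$, the \emph{share} of $Q$ at $t$ is
\[
\rho_Q(t)=\frac1t\log\E\,|W_B\cap(Q-Q)|\in[0,1].
\]
\end{definition}

Our first lemma supplies good sets. Its proof passes repeatedly to differences of large Fourier coefficients, a technique from \cite{BGK} that was also used for approximate duality in \cite{BLZ}. The final step follows the asymmetric Balog--Szemer\'edi--Gowers theorem in \cite{TV}.

\begin{lemma}\label{lem:cover}
There is an absolute constant $c_0\ge1$ with the following property. If $I\ge1$, $t\ge\log_2d$ and $s$ are integers with $c_0(2^It+d/I)\le s<d$, then $\Omega_t$ is covered by at most $q^s$ translates of $s$-good sets.
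\end{lemma}

\begin{proof}
We show that, for each nonempty $S_0\subset\Omega_t$, some translate of an $s$-good set contains at least $q^{-s/2}|S_0|$ points of $S_0$. Removing such translates greedily then exhausts $\Omega_t$ within $q^{s/2}d\ln q+1\le q^s$ steps.

Put $g=h_t/(q^t-1)$, so that $|g|\le1$. Suppose that $g\ge\epsilon>0$ throughout a set $S$, or that $g\le-\epsilon$ throughout $S$. By \eqref{eq:fourier} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\E_{u,u'\in S}\,g(u-u')\ge\big(\E_{u\in S}\,g(u)\big)^2\ge\epsilon^2 .
\end{equation}
Let $\epsilon_0=q^{-2t}/2$ and $\epsilon_{j+1}=\epsilon_j^2/2$. Then $\epsilon_j\ge q^{-2^{j+2}t}$, and $g\le-\epsilon_0$ on $S_0$.

We define sets $S_1,S_2,\dots$ with $g\ge\epsilon_j$ on $S_j$. Given $S_j$, inequality \eqref{eq:cs} shows that at least $\epsilon_{j+1}|S_j|^2$ pairs $u,u'\in S_j$ have $g(u-u')\ge\epsilon_{j+1}$. Sort these differences by their number of representations into at most $1+d\log_2q\le q^{t+2}$ dyadic classes. Let $S_{j+1}$ be the class that accounts for the most pairs. Then every element of $S_{j+1}$ has at least $m_j$ representations, where
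\begin{equation}\label{eq:pop}
m_j|S_{j+1}|\ge\vartheta_j|S_j|^2,\qquad\vartheta_j=q^{-2^{j+4}t}.
\end{equation}

Since $1\le|S_j|\le q^d$, some $j<I$ has $|S_{j+1}|\le q^{d/I}|S_j|$. The number of solutions of $u_1-u_2=u_3-u_4$ in this $S_j$ is at least
\[
m_j^2|S_{j+1}|\ge\vartheta_j^2q^{-d/I}|S_j|^3 .
\]
If $c_0$ is large enough, the Balog--Szemer\'edi--Gowers theorem gives $Q\subset S_j$ with $|Q|\ge q^{-s/4}|S_j|$ and $|Q-Q|\le q^s|Q|$. By \eqref{eq:grow} and \eqref{eq:cs}, $\mu_s(Q)\ge\mu_t(Q)\ge\epsilon_j^2\ge q^{-s}$. So $Q$ is $s$-good.

Finally, suppose that $Q+x$ contains a fraction $\phi$ of $S_{i+1}$. By \eqref{eq:pop}, at least $\phi\vartheta_i|S_i|^2$ pairs $u,u'\in S_i$ have $u-u'\in Q+x$. So, for some $u'$, the set $Q+x+u'$ contains a fraction at least $\phi\vartheta_i$ of $S_i$. Apply this for $i=j-1,\dots,0$, and note that $\prod_{i<j}\vartheta_i\ge q^{-s/4}$.
\end{proof}

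The next lemma is where complementarity is used. The function $h_t$ is large on average on $Q-Q$, and \eqref{eq:zero} forces many vectors of $W_B$ to compensate.

\begin{lemma}\label{lem:deficit}
Let $Q$ be $s$-good, let $\Delta=Q-Q$, and let $8s/\alpha\le t<d$. There is a set $E\subset\ff_q^d$ such that
\begin{enumerate}
\item $|W_B\cap E|\ge q^{\alpha t-7s}|W_B\cap\Delta|$ for every $B\in\cS_t$;
\item $|\Omega_t\cap(v+2\Delta)|\ge q^{-t-1}|Q|$ for every $v\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
F(v)=\E_{u,u'\in2Q}\,h_t(v+u-u'),\qquad E=\{v:F(v)\le-q^{-t}\}.
\]
Let $v=w-w'$ with $w,w'\in Q$. Since $h_t+1\ge0$, we may bound $F(v)+1$ from below by keeping only $u\in w'+Q$ and $u'\in w+Q$. Using $|2Q|\le q^{2s}|Q|$ and \eqref{eq:grow}, we get
\[
F(v)+1\ge q^{-4s}(\mu_t(Q)+1)\ge q^{\alpha t-6s}\ge4 .
\]
By \eqref{eq:zero}, $F\ge-1$ and $F$ sums to zero on $W_B$. The vectors of $W_B$ outside $\Delta\cup E$ contribute at least $-1$ in total. Hence
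\[
0\ge(q^{\alpha t-6s}-1)|W_B\cap\Delta|-|W_B\cap E|-1 .
\]
Item 1 follows because $0\in W_B\cap\Delta$.

Now let $v\in E$. We have $h_t\ge-1$ on $\Omega_t$ and $h_t>-q^{-t}/2$ elsewhere. So $v+u-u'$ lies in $\Omega_t$ with probability at least $q^{-t}/2$. This vector lies in $v+2\Delta$ and takes no value with probability more than $1/|Q|$. This proves Item 2.
\end{proof}

We now pass from $t$ to a multiple $Jt$. For $B\in\cS_t$, write $B^*\in\cS_{Jt}$ for its first $d-Jt$ entries, so that $W_B\subset W_{B^*}$.

\begin{lemma}\label{lem:scale}
Let $Q$ be $s$-good, let $\Delta=Q-Q$, and let $J\ge2$ be an integer with $Jt<d$. Let $(B,v)$ be random, with $B\in\cS_t$, $v\in W_B$ and $H(B)\ge\log|\cS_t|-t$. Let $\lambda=\lambda(v)$ be a label such that any two values of $v$ with the same label differ by an element of $8\Delta$. Then
\[
\E\log|W_{B^*}\cap\Delta|\ge(J-1)H(v\mid B)-\frac2\alpha\big(H(\lambda\mid B^*)+t+1\big)-16Js .
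\]
\end{lemma}

\begin{proof}
For $1\le j\le J$, let $B_j\in\cS_{jt}$ be the prefix of $B$ of length $d-jt$. For $j<J$ write $B_j=(B_{j+1},\beta_j)$, where $\beta_j$ has $t$ entries. Given $B_{j+1}$, there are $n_j=|\cS_{jt}|/|\cS_{(j+1)t}|$ choices for $\beta_j$. Put $\eta_j=\log n_j-H(\beta_j\mid B_{j+1},\lambda)\ge0$. The chain rule gives
\begin{equation}\label{eq:eta}
\sum_{j<J}\eta_j=\log\frac{|\cS_t|}{|\cS_{Jt}|}-H(B\mid B^*,\lambda)\le t+H(\lambda\mid B^*).
\end{equation}
Let $\pi_j(u)=(\langle u,z_b\rangle)_{b\in\beta_j}$ and $\Pi_j=\pi_j(W_{B_{j+1}}\cap8\Delta)$. Both depend only on $B_j$. We first bound $|\Pi_j|$ from below.

Fix $j<J$. Let $(\tilde B,\tilde v)$ be a copy of $(B,v)$ that has the same value of $(B_{j+1},\lambda)$ and is conditionally independent of $(B,v)$ given this value. Then $\tilde v-v\in W_{B_{j+1}}\cap8\Delta$ and $\pi_j(v)=0$, so $\pi_j(\tilde v)\in\Pi_j$. Let $o_j$ be the number of entries of $\beta_j$ that occur in $\tilde B$. The kernel of $\pi_j$ on $W_{\tilde B}$ is cut out by $d-o_j$ distinct vectors $z_b$, so it has dimension $o_j$. Since $(\tilde B,\beta_j)$ determines $B_j$,
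\begin{align*}
\E\log|\Pi_j|&\ge H(\pi_j(\tilde v)\mid\tilde B,\beta_j)\ge H(\tilde v\mid\tilde B,\beta_j)-\E o_j\\
&=H(v\mid B)-I(\tilde v;\beta_j\mid\tilde B)-\E o_j .
\end{align*}
By conditional independence,
\[
\log n_j\ge H(\beta_j\mid\tilde B)\ge H(\beta_j\mid\tilde B,\tilde v)=\log n_j-\eta_j .
\]
Thus $I(\tilde v;\beta_j\mid\tilde B)\le\eta_j$. For fixed $\tilde B$, \eqref{eq:draw} shows that the average of $q^{\alpha o_j}$ over all $n_j$ choices of $\beta_j$ is at most $(1+1/d)^t\le q^{2t/d}$. Applying \eqref{eq:gibbs} conditionally on $\tilde B$ gives $\alpha\,\E o_j\le\eta_j+2t/d$. Summing over $j$ and using \eqref{eq:eta}, we obtain
\begin{equation}\label{eq:pi}
\sum_{j<J}\E\log|\Pi_j|\ge(J-1)H(v\mid B)-\frac2\alpha\big(H(\lambda\mid B^*)+t+1\big).
\end{equation}

For each element of $\Pi_j$, choose one preimage $u_j\in W_{B_{j+1}}\cap8\Delta$. The sums $u_1+\dots+u_{J-1}$ are all distinct, because $\pi_j(u_i)=0$ for $i<j$. So the set $Y=W_{B^*}\cap8(J-1)\Delta$ has at least $\prod_j|\Pi_j|$ elements.

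The set $Q$ meets at least $|Q|/|W_{B^*}\cap\Delta|$ cosets of $W_{B^*}$, and each of these contains at least $|Y|$ elements of $Q+Y$. By the Pl\"unnecke--Ruzsa inequality, $|Q+Y|\le q^{16Js}|Q|$. Hence $|Y|\le q^{16Js}|W_{B^*}\cap\Delta|$, and \eqref{eq:pi} completes the proof.
\end{proof}

The increment comes from applying Lemma~\ref{lem:scale} to the vectors found in Lemma~\ref{lem:deficit}. If they have few labels, the share of $Q$ itself grows. If they have many labels, then $\Omega_t$ has many more points than $Q$ in some cosets of $W_{B^*}$, and one of the sets covering $\Omega_t$ has a larger share.

\begin{lemma}\label{lem:inc}
Let $Q$ be $s$-good and let $t\ge200s/\alpha^3$. Suppose that $\Omega_t$ is covered by at most $q^{s'}$ translates of $s'$-good sets, where $s'\ge t$. Let $t'=Jt$ be a multiple of $t$ with $200s'/\alpha^3\le t'<d$. Then some $s'$-good set $Q'$ satisfies
\[
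\rho_{Q'}(t')\ge\rho_Q(t)+\alpha^2/3 .
\]
\end{lemma}

\begin{proof}
Put $\Delta=Q-Q$. Choose $B\in\cS_t$ with probability proportional to $|W_B\cap\Delta|$, and let $\sigma=\E\log|W_B\cap\Delta|$. Then $\log|\cS_t|-H(B)=\sigma-t\rho_Q(t)$. Hence
\[
t\rho_Q(t)\le\sigma\le t,\qquad H(B)\ge\log|\cS_t|-t,\qquad H(B^*)\ge\log|\cS_{t'}|-t .
\]

Take $E$ from Lemma~\ref{lem:deficit}. Let $T\subset E$ be maximal such that the sets $w+2\Delta$, $w\in T$, are disjoint. Each $v\in E$ can then be given a label $\lambda(v)\in T$ with $v\in\lambda(v)+4\Delta$. Write $W=W_{B^*}$ and $T_W=\lambda(W\cap E)$, and put
\[
a=\E\log|W\cap\Delta|,\qquad e=\E\log|T_W| .
\]
Apply Lemma~\ref{lem:scale} twice. First take $v$ uniform in $W_B\cap\Delta$ with a constant label. Then take $v$ uniform in $W_B\cap E$ with label $\lambda(v)$, so that $H(\lambda\mid B^*)\le e$. We get
\begin{align*}
a&\ge(J-1)\sigma-\tfrac2\alpha(t+1)-16Js,\\
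a&\ge(J-1)(\sigma+\alpha t-7s)-\tfrac2\alpha(e+t+1)-16Js .
\end{align*}
Averaging these with weights $1-\alpha/2$ and $\alpha/2$ gives
\begin{equation}\label{eq:lower}
a+e\ge t'\rho_Q(t)+\alpha^2t'/2-20Js-6t/\alpha .
\end{equation}

For an upper bound, note that the sets $w+2\Delta$ with $w\in T_W$ are disjoint subsets of $W+6\Delta$. By Item 2 of Lemma~\ref{lem:deficit},
\[
q^{-t-1}|Q|\,|T_W|\le|\Omega_t\cap(W+6\Delta)| .
\]
A coset of $W$ that meets $6\Delta$ contains at least $|W\cap\Delta|$ points of $7\Delta$. So $W+6\Delta$ consists of at most $q^{14s}|Q|/|W\cap\Delta|$ cosets of $W$. Let $Q_1,Q_2,\dots$ be the $s'$-good sets in the cover of $\Omega_t$, listed once for each translate. A coset of $W$ meets a translate of $Q_i$ in at most $|W\cap(Q_i-Q_i)|$ points. Therefore
\[
|T_W|\,|W\cap\Delta|\le q^{t+1+14s}\sum_i|W\cap(Q_i-Q_i)| .
\]
Take logarithms and expectations, and apply \eqref{eq:gibbs} to $B^*$. Since $14s+1\le t$,
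\[
a+e\le3t+s'+t'\max_i\rho_{Q_i}(t') .
\]
Comparing this with \eqref{eq:lower} yields
\[
\max_i\rho_{Q_i}(t')\ge\rho_Q(t)+\frac{\alpha^2}2-\frac{20s}t-\frac{10s'}{\alpha t'}\ge\rho_Q(t)+\frac{\alpha^2}3 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:matrix}
There is an absolute constant $C$ with the following property. If $0<\alpha\le1$ and $d\ge\tow(C/\alpha^2)$, then every $d$-superregular $N\times N$ matrix over any finite field $\ff_q$ has $N<2d^2q^\alpha$.
\end{theorem}

\begin{proof}
Suppose not. Put $s_0=1$ and $t_0=\lceil\max\{200/\alpha^3,\log_2d\}\rceil$. Given $t_i$, let
\[
y_i=d/t_i,\qquad I=\lfloor\tfrac12\log_2y_i\rfloor,\qquad s_{i+1}=\lceil2c_0d/I\rceil,
\]
and let $t_{i+1}$ be the least multiple of $t_i$ that is at least $200s_{i+1}/\alpha^3$. For $y_i\ge4$ we have $2^It_i\le d/I$ and $y_{i+1}=\Omega(\alpha^3\log_2y_i)$. So there is an absolute constant $c_1\ge2$ such that $y_{i+1}\ge\log_2\log_2y_i$ whenever $y_i\ge\tow(c_1/\alpha)$. Also $y_0\ge\log_2\log_2d$ if $C$ is large. With $m=\lfloor3/\alpha^2\rfloor+1$, a large enough $C$ therefore makes all of $y_0,\dots,y_m$ at least $\tow(c_1/\alpha)$. In particular $t_m<d$.

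The set $Q_0=\{0\}$ is $1$-good. Lemmas~\ref{lem:cover} and~\ref{lem:inc} now give $s_i$-good sets $Q_i$ with $\rho_{Q_i}(t_i)\ge i\alpha^2/3$ for all $i\le m$. For $i=m$ this exceeds $1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $\kappa_0$ such that every $(n,k,\delta)$ MDP convolutional code over $\ff_q$ with $L\ge1$ and $\kappa\ge\kappa_0$ satisfies
\[
q\ge\kappa^{c\sqrt{\log^*\kappa}}.
\]
\end{theorem}

\begin{proof}
Take $d=\lfloor\kappa^{1/4}\rfloor$ and $\alpha=\sqrt{2C/\log^*\kappa}$. For large $\kappa$ we have $\alpha\le1$ and $d\ge\tow(C/\alpha^2)$. Proposition~\ref{prop:red} and Theorem~\ref{thm:matrix} give $q^\alpha>\sqrt\kappa/2$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:red} does not use time invariance. So the bound also holds for time-varying linear codes in which all admissible sets in the first two blocks are information sets.
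\end{remark}

\begin{remark}\label{rem:mr}
Theorem~\ref{thm:matrix} also applies to maximally recoverable locally repairable codes with only two local groups, for which the bound in \cite{GGY} is linear. Let each group have $\ell$ symbols and $a$ local checks, and let there be $d\le\ell-a$ global checks. In the first group, take the $\ell-a$ local codewords supported on $a$ fixed positions and one further position, and let the $x_i$ be their global syndromes. The local codewords of the second group supported on $a+d$ fixed positions are determined by their global syndromes, so these positions define linear forms $z_j$ on $\ff_q^d$. A vanishing minor of $(\langle x_i,z_j\rangle)$ of order at most $d$ would give a nonzero codeword supported on a pattern that must be correctable. Hence $q^\alpha>\min\{a,\ell-a\}/(2d^2)$ whenever $d\ge\tow(C/\alpha^2)$.
\end{remark}

\section{The construction}

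We first construct codes modulo $D^r$. A \emph{truncated MDP code} is a free submodule of $(\ff[D]/(D^r))^n$ of rank $k$ in which every admissible set is an information set.

The construction has two stages. The first multiplies a Reed--Solomon code by a function with poles at $k$ consecutive Frobenius conjugates. The result misses the MDP property by an amount that depends only on $r$. As for Gabidulin codes \cite{Gab}, the reason is that Frobenius changes the code only slightly. The second stage removes the defect by isolating one term of a determinant, in the spirit of \cite{ANP,ANNR}. It costs a further extension whose degree does not depend on $n$ or $k$.

\subsection{Degrees of subspaces over a rational function field}

Let $K$ be a field and let $V=K(z)^r$. For each place $p$ of $K(z)$ fix $T_p\in\mathrm{GL}_r(K(z))$, equal to the identity for all but finitely many $p$. If $X$ has $s$ independent columns, let $\ord_pX$ be the least valuation at $p$ of its $s\times s$ minors. For the subspace $S\subset V$ spanned by these columns, put
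\[
\chi(S)=s+\sum_p\deg p\cdot\ord_p(T_pX),\qquad\chi(0)=0 .
\]
By the product formula, this does not depend on the basis. Let $\Gamma$ be the $K$-space of all $f\in V$ such that, for every $p$, the vector $T_pf$ has no pole at $p$. The following facts are standard for vector bundles on the projective line, and the first underlies the Harder--Narasimhan filtration \cite{HN}. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:chi}
We have $\chi(S+S')+\chi(S\cap S')\ge\chi(S)+\chi(S')$ for all subspaces $S,S'\subset V$. If $S$ is the $K(z)$-span of $\Gamma$, then $\dim_K\Gamma\le\chi(S)$.
\end{lemma}

\subsection{Construction of MDP convolutional codes for every $L$}

\begin{construction}\label{con}
Let $r\ge2$, let $q\ge n+2r$ be a prime power, and fix distinct $a_1,\dots,a_n,b_0,\dots,b_{2r-1}\in\ff_q$. Let $K=\ff_q(\theta)$ have degree $m=kr$ over $\ff_q$, and put $\theta_u=\theta^{q^u}$. Let $\ff=K(\varepsilon)$ have degree $r^4(r+1)$ over $K$. For $0\le e<2r^2$ fix distinct $\gamma_e\in K$, and put
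\[
\psi(e)=\sum_{i=0}^{e-1}\Big(r-\Big\lfloor\frac i{2r}\Big\rfloor\Big).
\]
To each $g\in\ff[z,D]$ of degree less than $k+r$ in $z$ and less than $r$ in $D$, associate
\begin{equation}\label{eq:f}
f=\sum_{j=0}^{r-1}f_j(z)D^j\equiv g\prod_{u=0}^{k-1}\Big(1-\frac D{z-\theta_u}\Big)^{-1}\pmod{D^r}.
\end{equation}
The code $\hat\cC$ consists of the vectors $(f(a_1,D),\dots,f(a_n,D))$ for those $f$ that satisfy
\begin{equation}\label{eq:checks}
\sum_{j=0}^l\sum_{i=0}^{2r-1}\gamma_{2r(l-j)+i}^{\,w}\,\varepsilon^{\psi(2r(l-j)+i)}f_j(b_i)=0,\qquad0\le l,w<r .
\end{equation}
\end{construction}

The coefficients in \eqref{eq:checks} depend on $l$ and $j$ only through $l-j$, so $\hat\cC$ is a module over $\ff[D]/(D^r)$. Fix an admissible set $(A_0,\dots,A_{r-1})$. Let $U$ be the $K$-space of all $f$ in \eqref{eq:f} for which $g$ has coefficients in $K$ and $f_j(a_i)=0$ whenever $i\in A_j$.

\begin{lemma}\label{lem:defect}
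For $0\le j\le r$, the elements of $U$ whose components $f_0,\dots,f_{j-1}$ vanish at all the $b_i$ form a space of dimension at most $r(r-j)$.
\end{lemma}

\begin{proof}
Regard $f$ as the column $(f_0,\dots,f_{r-1})^{\mathsf T}\in V$. Let $Z_i\subset\ff_q$ be the set on which $f_i$ is required to vanish. Put $t_i=k-|A_i|$ and $I_0=\{j,\dots,r-1\}$. Then $k+r-|Z_i|$ equals $t_i+r$ for $i\in I_0$ and $t_i-r$ otherwise. Moreover $t_i\le k$, and $\sum_{i\ge e}t_i\le0$ for every $e$ by admissibility.

Let $E_u$ be the matrix of multiplication by $1-D/(z-\theta_u)$. It is lower bidiagonal with unit diagonal. Choose the matrices $T_p$ as follows:
\begin{itemize}
\item at $x\in\ff_q$, the diagonal matrix whose $i$th entry is $(z-x)^{-1}$ if $x\in Z_i$ and $1$ otherwise;
\item at $\infty$, the scalar $z^{-(k+r-1)}$;
\item at $\theta_u$ for $0\le u<k$, the matrix $E_u$;
\item at all other places, the identity.
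\end{itemize}
The space in the statement lies in $\Gamma$. By Lemma~\ref{lem:chi}, it suffices to prove $\chi(S)\le r|I_0|$ for all $S$. Let $\sigma$ act on $V$ by raising coefficients to the $q$th power.

\emph{Step 1: Frobenius changes $\chi$ little.} Let $X$ be a basis matrix of $S$, where $s=\dim S$. For $u$ modulo $m$, put $\ell_u(S)=\ord_{\theta_u}(E_uX)-\ord_{\theta_u}X$. The $s\times s$ minors of $E_u$ have poles of order at most $s$. Those of $E_u^{-1}$ are, up to sign, complementary minors of $E_u$, so they have poles of order at most $r-s$. By the Cauchy--Binet formula, $-s\le\ell_u(S)\le r-s$. The quantity $\chi(S)-\sum_{u=0}^{k-1}\ell_u(S)$ is invariant under $\sigma$, and $\ell_u(\sigma S)=\ell_{u-1}(S)$. Hence
\begin{equation}\label{eq:shift}
\chi(\sigma S)=\chi(S)+\ell_{-1}(S)-\ell_{k-1}(S)\ge\chi(S)-r .
\end{equation}

\emph{Step 2: invariant subspaces.} Take $X$ in reduced column echelon form, and let $I=I(S)$ be the set of rows in which its columns have their first nonzero entries. The minor $X_I$ is $1$. A minor $X_{I'}$ vanishes unless $I'\ge I$ entrywise, both sets being listed in increasing order. Each $T_p$ is lower triangular, so $(T_pX)_I$ is the product of the diagonal entries of $T_p$ indexed by $I$. Using this minor at all places other than the $\theta_u$ gives
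\begin{equation}\label{eq:pivot}
\chi(S)\le\sum_{i\in I}t_i+r\big(|I_0|-|I\triangle I_0|\big)+\sum_{u=0}^{m-1}\ord_{\theta_u}(T_{\theta_u}X).
\end{equation}
Every term of the last sum is at most $0$. In particular, $\chi$ is bounded above.

Now suppose that $\sigma S=S$, so that $X$ has entries in $\ff_q(z)$. Let $e\le r$ be least with $\{e,\dots,r-1\}\subset I$, and let $s^*\le r-1$ be the number of elements of $I$ below $e$. Then $\sum_{i\in I}t_i\le ks^*$. We claim that the last sum in \eqref{eq:pivot} is at most $-ks^*$.

If some minor of $X$ has a pole at $\theta$, it has a pole at all $m$ conjugates. The terms with $u\ge k$ then contribute at most $-(m-k)\le-ks^*$. Otherwise, let $I^+$ be obtained from $I$ by adding $1$ to each element below $e$. The minor of $E_u$ with rows $I^+$ and columns $I'$ is a constant times $(z-\theta_u)^{\Sigma I'-\Sigma I^+}$, where $\Sigma$ denotes the sum of the elements. For $I'=I$ the submatrix is block triangular with triangular diagonal blocks, and the constant is $\pm1$. Every other $I'$ with $X_{I'}\ne0$ has $\Sigma I'>\Sigma I$. So $(E_uX)_{I^+}$ has valuation exactly $-s^*$ at $\theta_u$, for each $0\le u<k$. This proves the claim. Therefore
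\begin{equation}\label{eq:inv}
\chi(S)\le r\big(|I_0|-|I(S)\triangle I_0|\big)\qquad\text{if }\sigma S=S .
\end{equation}

\emph{Step 3: a maximizer.} Let $S$ maximize $\chi$. For any subspace $S'$, Lemma~\ref{lem:chi}, maximality and \eqref{eq:shift} show that both $\chi(S+\sigma S')$ and $\chi(S\cap\sigma S')$ are at least $\chi(S')-r$. Starting from $S'=S$, iterate $S'\mapsto S+\sigma S'$ until the dimension stops growing. This gives an invariant subspace $S^+\supset S$. Iterating $S'\mapsto S\cap\sigma S'$ likewise gives an invariant subspace $S^-\subset S$. The two iterations take at most $\dim S^+-\dim S^-$ steps in total, so
\[
2\chi(S)\le\chi(S^+)+\chi(S^-)+r(\dim S^+-\dim S^-).
\]
Since $|I(S^+)\triangle I_0|+|I(S^-)\triangle I_0|\ge\dim S^+-\dim S^-$, inequality \eqref{eq:inv} gives $\chi(S)\le r|I_0|$.
\end{proof}

\begin{theorem}\label{thm:trunc}
The code $\hat\cC$ of Construction~\ref{con} is a truncated MDP code.
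\end{theorem}

\begin{proof}
Counting equations gives $\dim U\ge r^2$, so $\dim U=r^2$ by Lemma~\ref{lem:defect}. Give the value $f_j(b_i)$ the index $y=2rj-i$. Let $\Phi$ be the $2r^2\times r^2$ matrix over $K$ whose columns list these values for a basis of $U$. By Lemma~\ref{lem:defect}, the rows with $y\le2rl$ have rank at least $r(l+1)$ for each $l<r$. Scanning the rows in increasing order therefore gives a row basis $y_1^*<\dots<y_{r^2}^*$ with $y^*_{r(l+1)}\le2rl$. It is entrywise at most every other row basis.

Consider the determinant of the equations \eqref{eq:checks} on $U$, as a polynomial in $\varepsilon$ over $K$. By the Cauchy--Binet and Laplace expansions, it has one term for each tuple $(Y_0,\dots,Y_{r-1})$ of disjoint $r$-sets whose union is a row basis of $\Phi$ and which satisfy $y\le2rl$ for $y\in Y_l$. The coefficient of this term is, up to sign, a nonzero minor of $\Phi$ times a product of nonzero Vandermonde determinants. Its exponent is
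\[
\sum_{l=0}^{r-1}\sum_{y\in Y_l}\psi(2rl-y).
\]
If $y\in Y_l$ and $y'\in Y_{l'}$ with $l<l'$ and $y>y'$, exchanging them gives another such tuple and raises the exponent by $(y-y')(l'-l)$. Also $\psi$ is strictly increasing. So the largest exponent occurs exactly once, when $y_1^*,\dots,y_{r^2}^*$ are assigned in order. The polynomial is therefore nonzero. Its degree is less than $r^4(r+1)$, because $\psi<r^2(r+1)$. Hence it does not vanish at $\varepsilon$.

We have shown that no nonzero solution of \eqref{eq:checks} vanishes on an admissible set. The solutions form a space of dimension at least $(k+r)r-r^2=kr$, so every admissible set is an information set. Taking all $A_j=[k]$ shows that $\hat\cC$ is free of rank $k$.
\end{proof}

It remains to obtain a convolutional code of the prescribed degree. Steps of this kind appear in \cite{GRS,NS}; we give a direct argument.

\begin{lemma}\label{lem:real}
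Let $\delta\ge1$ and $r=M+1$. From a truncated MDP code $\hat\cC$ modulo $D^r$, one obtains by linear algebra a basic generator matrix of an $(n,k,\delta)$ code over the same field that is MDP and strongly-MDS.
\end{lemma}

\begin{proof}
Let $d^*$ be the right-hand side of \eqref{eq:free}, and put $\ell=kr+d^*-1$. Then $0\le nr-\ell<n-k$ and $\ell\ge n(L+1)$. Consider only the first $\ell$ coordinates. The last $kr$ of them form an admissible set. So for $i=1,\dots,k$ there is a word of $\hat\cC$ whose last nonzero entry among the first $\ell$ is in position $d^*-1+i$. Let $g_i\in\ff[D]^n$ consist of these $\ell$ entries followed by zeros.

Write $\delta=k\nu+\tau$ with $0\le\tau<k$. Then $d^*-1+i=n(\nu+1)-k+\tau+i$. So $\deg g_i\le\nu$ for $i\le k-\tau$, and $\deg g_i\le\nu+1$ for all $i$. Hence $\sum_i\deg g_i\le\delta$. The constant terms of the $g_i$ are independent. Otherwise a nonzero word of $\hat\cC$ would vanish on block $0$ and on the last $k(r-1)$ of the $\ell$ coordinates, and these contain an admissible set.

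Let $\cC$ consist of all polynomial vectors in the $\ff(D)$-span of the $g_i$. It has a basic generator matrix and degree at most $\delta$. Each of its words is a combination of the $g_i$ with power series coefficients, so it agrees with a word of $\hat\cC$ on the first $\ell$ coordinates. By Theorem~\ref{thm:crit},
\[
d_L^c(\cC)=(n-k)(L+1)+1,\qquad d_M^c(\cC)\ge(n-k)r+1-(nr-\ell)=d^* .
\]
The bound \eqref{eq:free} is strictly increasing in the degree, so $\cC$ has degree exactly $\delta$. Comparing the degrees of maximal minors shows that the $g_i$ themselves form a basis of $\cC$.
\end{proof}

\begin{theorem}\label{thm:con}
Let $n>k>0$ and $\delta\ge1$, and put $r=M+1\le L+2$. For every prime power $q\ge n+2r$ there is an explicit $(n,k,\delta)$ convolutional code that is MDP and strongly-MDS over the field of size $q^{\kappa r^5(r+1)}$. In particular, for $L\ge1$ a field of size $n^{O_L(\delta)}$ suffices.
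\end{theorem}

\begin{proof}
For $k\le n/2$, combine Theorem~\ref{thm:trunc} and Lemma~\ref{lem:real}. For $k>n/2$, apply Theorem~\ref{thm:trunc} with rank $n-k$ and take the dual module, which is free of rank $k$. Reading the coefficient of $D^{r-1}$ in the inner product shows that this module is the ordinary dual code with its blocks in reverse order. Complementing a set and reversing the blocks exchanges the admissible sets for ranks $n-k$ and $k$. So the dual module is a truncated MDP code, and Lemma~\ref{lem:real} applies.
\end{proof}

\section{Open problems}

At a fixed rate and fixed $L\ge1$, the least field size of an MDP code is now known to be superpolynomial in $n$, while $2^{O(n)}$ suffices. We expect the upper bound to be closer to the truth, but our lower bound is far from it. Its slow growth comes from Lemma~\ref{lem:cover}, which replaces $d/t$ by its logarithm in each round. Theorem~\ref{thm:main} also gives nothing new when $\kappa$ is very small compared with $n$. For $L=1$ and fixed $k$, must the exponent of $n$ tend to infinity with $k$?

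On the constructive side, it would be interesting to reduce the extension degree in Theorem~\ref{thm:con} from $O(\kappa L^6)$ to $O(\kappa L)$. Another goal is to remove the factor $\log n$ that separates our exponent from the nonconstructive one at a fixed rate.

\appendices
\section{Proof of Lemma~\ref{lem:chi}}\label{app}

\begin{proof}
For a wedge product $\omega$ of vectors in $V$, let $o_p(\omega)$ be the least valuation at $p$ of its coordinates after $T_p$ is applied to each factor. Clearly $o_p(\omega\wedge\omega')\ge o_p(\omega)+o_p(\omega')$.

Let $\omega$, $\omega\wedge\eta$ and $\omega\wedge\eta'$ be wedge products of bases of $S\cap S'$, $S$ and $S'$. Then $\omega\wedge\eta\wedge\eta'$ corresponds to $S+S'$. For the first assertion it suffices to prove, at each place,
\[
o_p(\omega\wedge\eta\wedge\eta')+o_p(\omega)\ge o_p(\omega\wedge\eta)+o_p(\omega\wedge\eta').
\]
A change of basis over the valuation ring makes $T_p(S\cap S')$ a coordinate subspace and preserves $o_p$. The inequality then reduces to the one just noted, applied to the images of $\eta$ and $\eta'$ in the quotient.

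For the second assertion, choose a basis $f_1,\dots,f_s\in\Gamma$ of $S$. Let $S_i$ be the span of $f_1,\dots,f_i$, and let $\omega_i=f_1\wedge\dots\wedge f_i$, with $\omega_0=1$. The divisor $\sum_p(o_p(\omega_i)-o_p(\omega_{i-1}))\,p$ is effective and has degree $\chi(S_i)-\chi(S_{i-1})-1$. For $f\in\Gamma\cap S_i$, write $\omega_{i-1}\wedge f=\phi\,\omega_i$. The poles of $\phi$ are bounded by this divisor, and the map $f\mapsto\phi$ has kernel $\Gamma\cap S_{i-1}$. Hence
\[
\dim_K(\Gamma\cap S_i)-\dim_K(\Gamma\cap S_{i-1})\le\chi(S_i)-\chi(S_{i-1}).
\]
Summing over $i$ completes the proof.
\end{proof}

\end{document}
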